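\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\solim}{sot-lim}

\begin{document}

\title[Orthogonality in Semi-Cosimplicial Hilbert Spaces]
{Orthogonality in Semi-Cosimplicial Hilbert Spaces by Sliding One Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Evans, Gohm and K\"ostler which
characterizes normal semi-cosimplicial Hilbert spaces by representations of the
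infinite symmetric and braid groups and by the orthogonality of labeled
subspaces. It rests on one application of Bessel's inequality, which also shows
that normality can be tested on root vectors and adjacent coface operators, and
which leads to an elementary proof of their toy de Finetti theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{EGK26} Evans, Gohm and K\"ostler developed a Hilbert space counterpart
of their algebraic approach \cite{EGK17} to spreadability in non-commutative
probability. Let us recall the setting. Put $[n]:=\{0,\ldots,n\}$ for $n\ge 0$
and $[-1]:=\emptyset$, and let $\Delta_S$ be the category formed by these sets
and the strictly increasing maps between them. A semi-cosimplicial Hilbert space
(SCH) is a covariant functor $[n]\mapsto\CH_n$, $f\mapsto\delta_f$ from
$\Delta_S$ to Hilbert spaces and isometries. We write $\e_i$ for the strictly
increasing map on $\Nset_0$ whose image omits just $i$, and also for its
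restrictions $[n-1]\to[n]$ with $n\ge i$. The coface operators
$\delta_i:=\delta_{\e_i}$ satisfy
\[
\delta_j\delta_i=\delta_i\delta_{j-1}\qquad(i<j),
\]
and to give isometries with these relations is the same as to give the functor,
see \cite[Section 8.1]{We94}.

The central structure theorem for SCHs is \cite[Theorem 6.5]{EGK26}. It states
the equivalence of five properties: two about group representations, two about
the adjoints and ranges of the $\delta_i$, and the orthogonality of the
so-called labeled subspaces. The original proof reaches orthogonality by an
induction over pairs of binary labels, with several cases according to the
positions of their zeros. It uses the language of Hessenberg factorizations, and
it appeals twice to the other main result of that paper, the toy de Finetti
theorem \cite[Theorem 2.14]{EGK26}, which is obtained there from the mean
ergodic theorem.

Here we give a proof which needs none of these. The idea is to regard a vector
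$x\in\CH_k$ as an array $(x_A)$, indexed by the sets $A\subset\Nset_0$ with
$k+1$ elements. If a point of $A$ does not belong to $B$, then we can open a gap
around it and slide it through the gap without changing $\ip{x_A,y_B}$. A single
orthogonality relation for $x$ makes the resulting copies of $x$ pairwise
orthogonal, and Bessel's inequality forces $\ip{x_A,y_B}=0$. Since so little is
assumed about $x$, we also get a sixth equivalent property, formally much weaker
than normality.

Moving indices and averaging is a classical device for spreadable random arrays,
see \cite{Ka05}. Close in spirit is the $L^2$-analysis of such arrays by Dodos,
Tyros and Valettas \cite{DTV21}, and the labeled subspaces are analogues of the
summands in Hoeffding's decomposition \cite{Ho48}. Related orthogonality
statements for groups such as $\operatorname{Aut}(\mathbb{Q},<)$ are derived in
\cite[Section 3]{JT20} from the classification in \cite{Ts12}. None of these
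results is used below. We do keep two ideas of \cite{EGK26}, and prove what we
need of them: partial shifts intertwine the Artin generators, and permutations
act on an orthogonal family of labeled subspaces.

In Section 2 we introduce the array notation and prove the sliding lemma.

In Section 3 we deduce the characterization of normal SCHs.

In Section 4, which is independent of Section 3, we recover the toy de Finetti
theorem, including its localised statements.

\section{Arrays, Partial Shifts and a Sliding Lemma}

Fix an SCH. The inclusions $[k]\subset[k+1]$ give isometries
$\delta_{k+1}\colon\CH_k\to\CH_{k+1}$, which we treat as inclusions too. Let
$\CH_\infty$ be the completion of $\bigcup_k\CH_k$.

\begin{definition}
Let $x\in\CH_k$ and let $A\subset[n]$ have $k+1$ elements. We put
$x_A:=\delta_e\,x\in\CH_n$, where $e\colon[k]\to[n]$ is the increasing
enumeration of $A$.
\end{definition}

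As a vector of $\CH_\infty$, $x_A$ does not depend on $n$. The map
$x\mapsto x_A$ is isometric, and
\begin{equation}\label{E:faces}
x=x_{[k]},\qquad \delta_i x=x_{[k+1]\setminus\{i\}}\quad(0\le i\le k+1).
\end{equation}
For a strictly increasing map $f\colon\Nset_0\to\Nset_0$ put
$\alpha_f x:=x_{f([k])}$ for $x\in\CH_k$. By functoriality this respects the
inclusions, so it defines an isometry $\alpha_f$ of $\CH_\infty$, and
\begin{equation}\label{E:move}
\alpha_f\,x_A=x_{f(A)},
\end{equation}
because $f\circ e$ enumerates $f(A)$. The isometries $\alpha_i:=\alpha_{\e_i}$
are the \emph{partial shifts}. They extend the $\delta_i$ and satisfy the same
relations, and $\alpha_{k+1}$ fixes $\CH_k$ pointwise. The SCH is
\emph{saturated} if, for every $k\ge-1$, the fixed point space
$\CH_\infty^{\alpha_{k+1}}$ is equal to $\CH_k$.

\begin{lemma}[sliding lemma]\label{L:slide}
Let $x\in\CH_k$ and $0\le i\le k$, and suppose that
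$\delta_i x\perp\delta_{i+1}x$. If $A=\{a_0<\ldots<a_k\}$ and $B$ are finite
subsets of $\Nset_0$ with $a_i\notin B$, then $x_A\perp y_B$ for all
$y\in\CH_{|B|-1}$.
\end{lemma}

\begin{proof}
Put $a:=a_i$ and fix $N\ge 1$. For $0\le t\le N$ consider the strictly
increasing map
\[
f_t(m):=
\begin{cases}
m & \text{if } m<a,\\
a+t & \text{if } m=a,\\
m+N & \text{if } m>a.
\end{cases}
\]
Let $\xi_t:=x_{f_t(A)}$ and $\eta:=y_{f_t(B)}$. As $a\notin B$, the vector $\eta$
does not depend on $t$, and \eqref{E:move} gives $\ip{\xi_t,\eta}=\ip{x_A,y_B}$
for all $t$.

For $s<t$ we have $f_s(A)\cup f_t(A)=\{c_0<\ldots<c_{k+1}\}$ with $c_i=a+s$ and
$c_{i+1}=a+t$. Extend $m\mapsto c_m$ to a strictly increasing map $g$ on
$\Nset_0$. By \eqref{E:faces} and \eqref{E:move},
$\xi_s=\alpha_g\delta_{i+1}x$ and $\xi_t=\alpha_g\delta_i x$. So
$\xi_0,\ldots,\xi_N$ are pairwise orthogonal vectors of norm $\|x\|$, and
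Bessel's inequality yields
\[
(N+1)\,|\ip{x_A,y_B}|^2\le\|x\|^2\,\|y\|^2 .
\]
Now let $N\to\infty$.
\end{proof}

\section{Labeled Subspaces and Normal SCHs}

\begin{definition}
The spaces of root vectors are $L_\emptyset:=\CH_{-1}$ and, for $k\ge0$,
\[
L_{[k]}:=\{x\in\CH_k : x\perp\delta_i\CH_{k-1}\text{ for }0\le i\le k\}.
\]
The labeled subspace of a set $A\subset\Nset_0$ with $k+1$ elements is
$L_A:=\{x_A : x\in L_{[k]}\}$.
\end{definition}

In \cite{EGK26} this space is called $L_\chi$, where $\chi$ is the indicator
function of $A$. By definition $\CH_k$ is the closed span of $L_{[k]}$ and the
spaces $\delta_i\CH_{k-1}$. Since $\alpha_iL_A=L_{\e_i(A)}$ by \eqref{E:move},
it follows by induction that
\begin{equation}\label{E:span}
\CH_k=\overline{\operatorname{span}}\,\{L_A : A\subset[k]\}.
\end{equation}

The braid group $\Bset_\infty$ has generators $\sigma_1,\sigma_2,\ldots$ and
relations $\sigma_l\sigma_{l+1}\sigma_l=\sigma_{l+1}\sigma_l\sigma_{l+1}$ and
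$\sigma_l\sigma_m=\sigma_m\sigma_l$ for $|l-m|\ge2$. It maps onto the group
$\Sset_\infty$ of finite permutations of $\Nset_0$ by
$\sigma_l\mapsto(l-1,l)$. In a unitary representation we denote the image of
$\sigma_l$ by the same symbol.

\begin{definition}
A unitary representation of $\Bset_\infty$ on $\CH_\infty$ implements the SCH
if, for all $k\ge-1$ and $x\in\CH_k$,
\begin{equation}\label{E:impl}
\sigma_lx=x\quad(l\ge k+2),\qquad
\delta_ix=\sigma_{i+1}\cdots\sigma_{k+1}x\quad(0\le i\le k+1).
\end{equation}
The SCH is braided if such a representation exists, and symmetric if one exists
which factors through $\Sset_\infty$.
\end{definition}

Empty products are read as the identity. For an implementing representation let
$\CF_k$ be the space of vectors fixed by all $\sigma_l$ with $l\ge k+2$. By
\eqref{E:impl}, $\alpha_i$ agrees with the unitary $\sigma_{i+1}\cdots\sigma_m$
on $\CH_{m-1}$ for all $m\ge i$. Hence
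\begin{equation}\label{E:chain}
\alpha_i=\solim_{m\to\infty}\sigma_{i+1}\cdots\sigma_m
\qquad\text{and}\qquad
\CH_k\subset\CF_k\subset\CH_\infty^{\alpha_{k+1}} .
\end{equation}
The SCH is the \emph{canonical SCH} of the representation if $\CH_k=\CF_k$ for
all $k$. By \eqref{E:chain} this is automatic if it is saturated. So for
saturated SCHs the words braided and symmetric mean the same here as in
\cite[Definitions 4.7 and 4.9]{EGK26}.

Properties (a)--(e) below are those of \cite[Theorem 6.5]{EGK26}, and (f) is
the additional one.

\begin{theorem}\label{T:main}
For any SCH these six properties are equivalent.
\begin{itemize}
\item[(a)] It is symmetric and saturated.
\item[(b)] It is braided and saturated.
\item[(c)] It is normal, that is, $\delta_i^*\delta_j=\delta_{j-1}\delta_i^*$ on
$\CH_k$ whenever $0\le i<j\le k+1$.
\item[(d)] $\delta_j(\CH_k\ominus\delta_i\CH_{k-1})\subset
\CH_{k+1}\ominus\delta_i\CH_k$ whenever $0\le i<j\le k+1$.
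\item[(e)] $L_A\perp L_B$ whenever $A\ne B$.
\item[(f)] $\delta_ix\perp\delta_{i+1}x$ whenever $x\in L_{[k]}$ and
$0\le i\le k$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) holds by definition.

(b)$\Rightarrow$(c). For $i<l<m$ the braid relations give
$(\sigma_{i+1}\cdots\sigma_m)\,\sigma_l=\sigma_{l+1}\,(\sigma_{i+1}\cdots\sigma_m)$.
Thus $\alpha_i\sigma_l=\sigma_{l+1}\alpha_i$ by \eqref{E:chain}. Taking adjoints
and using unitarity, we get
\[
\sigma_l\,\alpha_i^*=\alpha_i^*\,\sigma_{l+1}\qquad(l>i).
\]
For $k\ge i$ this shows that $\alpha_i^*$ maps $\CH_k=\CF_k$ into
$\CF_{k-1}=\CH_{k-1}$, so $\delta_i^*$ is the restriction of $\alpha_i^*$. For
$x\in\CH_k$ and $i<j\le k+1$ the same relation now gives
\[
\delta_i^*\delta_jx=\alpha_i^*\sigma_{j+1}\cdots\sigma_{k+1}x
=\sigma_j\cdots\sigma_k\alpha_i^*x=\delta_{j-1}\delta_i^*x .
\]

(c)$\Rightarrow$(d). If $\delta_i^*x=0$ then
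$\delta_i^*\delta_jx=\delta_{j-1}\delta_i^*x=0$.

(d)$\Rightarrow$(f). We have $L_{[k]}\subset\CH_k\ominus\delta_i\CH_{k-1}$; take
$j=i+1$.

(f)$\Rightarrow$(e). One of $A,B$ has a point outside the other, so
Lemma~\ref{L:slide} applies.

(e)$\Rightarrow$(a). By \eqref{E:span} we have orthogonal sums
$\CH_k=\bigoplus_{A\subset[k]}L_A$ and $\CH_\infty=\bigoplus_AL_A$. Therefore
\[
u_\pi\,x_A:=x_{\pi(A)}\qquad(\pi\in\Sset_\infty,\ x\in L_{[|A|-1]})
\]
defines a unitary representation of $\Sset_\infty$. On $[k]$ the transposition
$(l-1,l)$ is the identity for $l\ge k+2$, and the product
$(i,i+1)\cdots(k,k+1)$ equals $\e_i$. By \eqref{E:move} this gives
\eqref{E:impl}, so the SCH is symmetric.

To see that it is saturated, let $z$ be fixed by $\alpha_{k+1}$ and write
$\e:=\e_{k+1}$. As $\alpha_{k+1}L_A=L_{\e(A)}$ and $A\mapsto\e(A)$ is injective,
the components of $z$ in $L_A,L_{\e(A)},L_{\e^2(A)},\ldots$ all have the same
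norm. If $A\not\subset[k]$ then these labels are distinct, because their maxima
increase, and so the components vanish. Hence $z\in\CH_k$.
\end{proof}

\begin{rem}
The proof of \textup{(b)$\Rightarrow$(c)} uses only \eqref{E:impl} and
$\CH_k=\CF_k$. So, as in \cite{EGK26}, we may replace \textup{(a)} and
\textup{(b)} by the statements that the SCH is the canonical SCH of a unitary
representation of $\Sset_\infty$ and of $\Bset_\infty$, respectively.
\end{rem}

Property (f) is convenient for testing examples.

\begin{example}
As in \cite[Example 6.7]{EGK26}, let the two-element subsets of $[k]$ other than
$\{0,1\}$ be an orthonormal basis of $\CH_k$, with $\delta_f$ acting by taking
images under $f$. Since $\CH_1=0$, the basis vector $x=\{0,2\}$ of $\CH_2$ is a
root vector. But $\delta_1x=\delta_2x=\{0,3\}$, so this SCH is not normal.
\end{example}

\section{Saturation and the Toy de Finetti Theorem}

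The innovation spaces of an SCH are $\CD_n:=\CH_n\ominus\CH_{n-1}$ for $n\ge0$.
The following statement comprises \cite[Theorem 2.14 and Lemma 2.15]{EGK26}. For
its first implication we keep the original argument. The others, which depend on
the mean ergodic theorem in \cite{EGK26}, come from taking an adjoint and from
sliding the last index.

\begin{theorem}
For an SCH and $n\in\Nset_0$ consider the properties
\begin{itemize}
\item[$(1_n)$] $\alpha_n\CD_k\subset\CD_{k+1}$ for all $k\ge n$,
\item[$(2_n)$] $\CH_{n-1}=\CH_\infty^{\alpha_n}$,
\item[$(3_n)$] $\alpha_i\CD_n\subset\CD_{n+1}$ for all $0\le i\le n$,
\item[$(4_n)$] $\alpha_n\CD_n\subset\CD_{n+1}$.
\end{itemize}
Then $(1_n)\Rightarrow(2_n)\Rightarrow(3_n)\Leftrightarrow(4_n)$. Moreover the
SCH is saturated if and only if $(3_n)$ holds for all $n$, and if and only if
$(4_n)$ holds for all $n$.
\end{theorem}

\begin{proof}
$(1_n)\Rightarrow(2_n)$. In $\CH_\infty=\CH_{n-1}\oplus\bigoplus_{k\ge n}\CD_k$
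the isometry $\alpha_n$ fixes the first summand and moves each of the others
into the next. So the components of a fixed vector in $\CD_n,\CD_{n+1},\ldots$
vanish one after the other.

$(2_n)\Rightarrow(3_n)$. An isometry $V$ has the same fixed vectors as $V^*$,
since $V^*V=1$ and $\|Vz-z\|^2=2\operatorname{Re}\ip{z,z-V^*z}$. For $z\in\CH_n$
and $i\le n$ the adjoint of $\alpha_i\alpha_n=\alpha_{n+1}\alpha_i$ gives
$\alpha_n^*\alpha_i^*z=\alpha_i^*\alpha_{n+1}^*z=\alpha_i^*z$. Hence
$\alpha_i^*\CH_n\subset\CH_\infty^{\alpha_n}=\CH_{n-1}$, and therefore the
subspace $\alpha_i\CD_n$ of $\CH_{n+1}$ is orthogonal to $\CH_n$.

$(3_n)\Rightarrow(4_n)$ is the case $i=n$. Conversely, assume $(4_n)$ and let
$x\in\CD_n$. Then $\delta_nx\perp x=\delta_{n+1}x$. For $i\le n$ the last point
$a_n=n+1$ of $A=[n+1]\setminus\{i\}$ lies outside $B=[n]$, so
Lemma~\ref{L:slide} shows that $\alpha_ix=x_A$ is orthogonal to $\CH_n$.

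Finally, saturation means $(2_n)$ for all $n$, and $(3_k)$ for all $k$ gives
$(1_n)$ for all $n$.
\end{proof}

\end{document}
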